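# A Short Proof of Full-Diversity for Full-Rate Finite Feedback Space-Time Schemes

Claude

*Autonomous unpublished manuscript*

*Abstract*—A Finite Feedback Scheme (FFS) for a MIMO block fading channel consists of $N$ space-time codes of duration $T$ and a rule by which the receiver selects one of them. Natarajan and Rajan showed that full-diversity with $N_t$ transmit antennas requires $NT \ge N_t$, and constructed full-rate full-diversity schemes whenever $NT = N_t$. Their proof tracks one coefficient of a multivariate determinant through its expansion over permutations. In this paper that analysis is replaced by a single limit: the constants of the scheme are replaced by $t, t^2, \ldots, t^T$, the rows are rescaled, and as $t \to \infty$ exactly one entry survives in each row and column. The argument covers all their full-rate schemes for general $N_t$, with $T = 1$ and $T > 1$ treated together. It also shows that roots of unity can replace the transcendental constants, so that the existence of such schemes needs no transcendence theory. The rank criterion on which the result rests is reproved by a short argument that gives the exact diversity order.

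## I. INTRODUCTION

We consider a Rayleigh block fading channel with $N_t$ transmit and $N_r$ receive antennas, in which the receiver knows the channel and returns one of $N$ indices without noise or delay. The index tells the transmitter which of $N$ Space-Time Block Codes (STBCs), each of duration $T$, it should use. The selection rule and the codes form a *Finite Feedback Scheme (FFS)*. Quantized beamforming [1], precoded orthogonal codes [2] and code diversity [3] are examples.

Natarajan and Rajan [4] extended the rank criterion of [5] to FFSs, and deduced that full-diversity is impossible if $NT < N_t$. Their main result is that an explicit family of schemes with $NT = N_t$ attains both full-diversity and full-rate ([4, Theorem 5] for $T > 1$, and [4, Lemma 3] for $T = 1$). The central step is to show that a certain determinant, a polynomial in $T$ constants of the scheme, is not identically zero. In [4, Appendix C] the diagonal blocks are sorted into $T$ classes, a monomial is defined from the sizes of the classes, and an induction over the classes shows that only one permutation contributes to this monomial. We know of no other proof.¹ The contributions of this paper, in order of appearance, are the following.

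- We derive the necessary and the sufficient condition of [4] from one estimate for the probability of a deep fade. For minimum-distance feedback this gives the exact diversity order (Theorem 1, Section II-B).
- We prove the main result of [4] for all $N$ and $T$ at once (Theorem 3(a), Section III-C). A single limit (Lemma 1) takes the place of the classes, the permutation expansion and the induction.
- We show that the same proof works with roots of unity as constants (Theorem 3(b) and Corollary 2, Sections III-C and III-D). The existence of full-rate full-diversity schemes with $NT = N_t$ thus becomes elementary.

The schemes, the stacked rank criterion and the use of the Lindemann-Weierstrass theorem are due to [4], although no result of [4] is assumed here. Weighting threads by powers of one number, so that an extreme thread decides the determinant, comes from codes without feedback [6], [7], and for $N = 1$ Lemma 1 is essentially that observation. Our row scaling is the usual test for a row-reduced polynomial matrix [8, Ch. 6], and the deep-fade view of error probability is standard [9, Ch. 3]. What we add is that scaling each code by its own leading power disposes of all the threads and all the codes in one step.

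Section II-A fixes the model, Sections III-A and III-B describe the algebraic background and the schemes, and Section IV concludes.

*Notation:* Bold capitals are matrices and bold lowercase letters are vectors. We write $\mathbf{s}(j)$ for the $j^{th}$ component of $\mathbf{s}$, $\mathrm{diag}(\mathbf{s})$ for the diagonal matrix formed from $\mathbf{s}$, and $\mathbf{1}$ for the all-one vector. The norm $\|\cdot\|$ is the Frobenius norm, $i = \sqrt{-1}$, and $\mathsf{P}$ and $\mathsf{E}$ denote probability and expectation.

¹ Numbers of statements and equations in [4] refer to its arXiv version. We have not seen the full text of the journal version.

## II. THE DIVERSITY ORDER OF A FINITE FEEDBACK SCHEME

### A. System Model

The received matrix is $\mathbf{Y} = \sqrt{E}\,\mathbf{X}\mathbf{H} + \mathbf{W}$, where the codeword $\mathbf{X}$ is $T \times N_t$, the channel $\mathbf{H}$ is $N_t \times N_r$ and the noise $\mathbf{W}$ is $T \times N_r$. All entries of $\mathbf{H}$ and $\mathbf{W}$ are independent, with distributions $\mathcal{CN}(0,1)$ and $\mathcal{CN}(0,N_0)$ respectively. Let $\rho = E/N_0$.

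*Definition 1 ([4]):* An FFS is a tuple $\mathcal{S} = (\mathsf{f}, \mathcal{C}_1, \ldots, \mathcal{C}_N)$, where each STBC $\mathcal{C}_n$ is a set of $M \ge 2$ complex $T \times N_t$ matrices, and $\mathsf{f}$ is a measurable map from channel matrices to $\{1, \ldots, N\}$.

The codeword is drawn uniformly from $\mathcal{C}_{\mathsf{f}(\mathbf{H})}$. The receiver outputs a member of this code that minimizes $\|\mathbf{Y} - \sqrt{E}\,\mathbf{X}\mathbf{H}\|$, and $\mathsf{P}_e$ is its probability of error. The scheme achieves *diversity order* $d$ if $\mathsf{P}_e \le c\rho^{-d}$ for some constant $c$, and *full-diversity* if this holds with $d = N_tN_r$. It has *full-rate* if each code carries $N_tT$ independent complex symbols.

### B. The Rank Criterion

Let $\Delta\mathcal{C}_n$ be the set of differences of distinct codewords of $\mathcal{C}_n$. Choosing one matrix from each of $\Delta\mathcal{C}_1, \ldots, \Delta\mathcal{C}_N$ and stacking them in this order gives an $NT \times N_t$ matrix. Let $\Delta\mathcal{S}$ be the finite set of all such matrices, and let $r$ be the least rank among them. The *minimum-distance feedback function* is

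$$\mathsf{f}_{\mathsf{d}}(\mathbf{H}) = \arg\max_{n} \ \min_{\mathbf{X} \in \Delta\mathcal{C}_n} \|\mathbf{X}\mathbf{H}\|,$$

with ties resolved in favor of the smallest index.

*Theorem 1:* For every FFS there is a $c_1 > 0$ such that $\mathsf{P}_e \ge c_1\rho^{-rN_r}$ for all $\rho \ge 1$. If $\mathsf{f} = \mathsf{f}_{\mathsf{d}}$, there is also a $c_2$ such that $\mathsf{P}_e \le c_2\rho^{-rN_r}$ for all $\rho > 0$.

*Proof:* See Appendix A. ∎

The first bound is [4, Theorem 1], and the case $r = N_t$ of the second is [4, Theorem 2]. Since $r \le \min(NT, N_t)$, we obtain the following.

*Corollary 1:* Full-diversity requires $r = N_t$, and hence $NT \ge N_t$. If $\mathsf{f} = \mathsf{f}_{\mathsf{d}}$, then $r = N_t$ is also sufficient.

As in [4], a full-diversity FFS with $NT = N_t$ is called *Feedback-Transmission duration optimal (FT-optimal)*.

## III. FULL-RATE FULL-DIVERSITY FT-OPTIMAL SCHEMES

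Throughout this section $N, T \ge 1$ and $N_t = NT$. The matrices in $\Delta\mathcal{S}$ are then square, and by Corollary 1 our task is to show that they are invertible.

### A. Preliminaries

*Definition 2:* A *full-diversity algebraic rotation* is an $N_t \times N_t$ unitary matrix $\mathbf{U}$ with algebraic entries such that, for every non-zero $\mathbf{a} \in \mathbb{Z}[i]^{N_t}$, no component of $\mathbf{U}\mathbf{a}$ is zero.

Fix any such $\mathbf{U}$ (one is given in Section III-D), and let $\mathbb{F}$ be the number field generated by $i$ and the entries of $\mathbf{U}$. The following classical theorem is needed only for the exponential constants chosen in [4].

*Theorem 2 (Lindemann-Weierstrass [10, Ch. 1]):* If $\beta_1, \ldots, \beta_T$ are algebraic and linearly independent over $\mathbb{Q}$, then $p(e^{\beta_1}, \ldots, e^{\beta_T}) \ne 0$ for every non-zero polynomial $p$ with algebraic coefficients.

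This is the form quoted in [4], the linear independence of exponentials of distinct algebraic numbers, applied to the distinct exponents $\sum_\ell m_\ell\beta_\ell$ that arise from the monomials of $p$.

### B. The Schemes

Let $\mathcal{A} \subset \mathbb{Z}[i]$ be any finite constellation with at least two points, and let $\boldsymbol{\gamma} = (\gamma_1, \ldots, \gamma_T)$ be a vector of non-zero complex constants. We begin with a small case.

*Example 1:* Let $N = T = 2$, and let $\mathbf{s}_\ell = \mathbf{U}\mathbf{a}_\ell$ with $\mathbf{a}_1, \mathbf{a}_2 \in \mathcal{A}^4$. The codewords of $\mathcal{C}_1$ are

$$\left[\begin{array}{cc|cc} \gamma_1\mathbf{s}_1(1) & \gamma_2\mathbf{s}_2(1) & \mathbf{s}_1(3) & \mathbf{s}_2(3) \\ \gamma_2\mathbf{s}_2(2) & \gamma_1\mathbf{s}_1(2) & \mathbf{s}_2(4) & \mathbf{s}_1(4) \end{array}\right],$$

and those of $\mathcal{C}_2$ are obtained by exchanging the two blocks. Thus in $\mathcal{C}_n$ the constants appear only in the $n^{th}$ block. ∎

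In general, let $\mathbf{P}$ be the $T \times T$ permutation matrix with ones in the positions $(j, j+1 \bmod T)$. Given $\mathbf{A} = [\mathbf{a}_1 \ \cdots \ \mathbf{a}_T] \in \mathbb{Z}[i]^{N_t \times T}$, cut each $\mathbf{U}\mathbf{a}_\ell$ into $N$ consecutive pieces $\mathbf{s}_\ell^{(1)}, \ldots, \mathbf{s}_\ell^{(N)}$ of length $T$. For $\mathbf{x} = (x_1, \ldots, x_T)$ and $k = 1, \ldots, N$, define

$$\mathbf{B}_k(\mathbf{A}; \mathbf{x}) = \sum_{\ell=1}^{T} x_\ell \, \mathrm{diag}\big(\mathbf{s}_\ell^{(k)}\big)\,\mathbf{P}^{\ell-1}. \tag{1}$$

The $\ell^{th}$ summand occupies the $\ell^{th}$ cyclic diagonal, and is called the $\ell^{th}$ *thread*.

Fix permutations $\tau_1, \ldots, \tau_N$ of $\{1, \ldots, N\}$. Let $\mathbf{G}_n(\mathbf{A}; \mathbf{x})$ be the $T \times N_t$ matrix whose $n^{th}$ block is $\mathbf{B}_{\tau_n(n)}(\mathbf{A}; \mathbf{x})$, and whose $k^{th}$ block is $\mathbf{B}_{\tau_n(k)}(\mathbf{A}; \mathbf{1})$ for $k \ne n$. The component codes are

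$$\mathcal{C}_n = \left\{ \mathbf{G}_n(\mathbf{A}; \boldsymbol{\gamma}) \;\middle|\; \mathbf{A} \in \mathcal{A}^{N_t \times T} \right\}, \quad n = 1, \ldots, N. \tag{2}$$

The choice $\tau_n(k) \equiv k - n + 1 \pmod N$ gives the codes [4, (8), (9)]. Taking $T = 1$ and every $\tau_n$ equal to the identity gives the codes [4, (3)].

Each component of each $\mathbf{U}\mathbf{a}_\ell$ occupies its own entry of the codeword, so the additive map $\mathbf{A} \mapsto \mathbf{G}_n(\mathbf{A}; \boldsymbol{\gamma})$ is injective, and the codes have full-rate. By additivity, every member of $\Delta\mathcal{S}$ equals $\mathbf{X}(\boldsymbol{\gamma})$, where

$$\mathbf{X}(\mathbf{x}) = \begin{bmatrix} \mathbf{G}_1(\mathbf{A}_1; \mathbf{x}) \\ \vdots \\ \mathbf{G}_N(\mathbf{A}_N; \mathbf{x}) \end{bmatrix} \tag{3}$$

for some non-zero $\mathbf{A}_1, \ldots, \mathbf{A}_N \in \mathbb{Z}[i]^{N_t \times T}$. The variables $\mathbf{x}$ occur only in the $T \times T$ diagonal blocks of (3), and $\det\mathbf{X}(\mathbf{x})$ is a polynomial over $\mathbb{F}$.

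### C. Proof of Full-Diversity

To see that this polynomial is not zero we may evaluate it wherever we like. We choose points at which one thread of each code dominates everything else.

*Lemma 1:* For any non-zero $\mathbf{A}_1, \ldots, \mathbf{A}_N$, the matrix $\mathbf{X}(t, t^2, \ldots, t^T)$ is invertible for all sufficiently large real $t$.

*Proof:* Let $\ell_n \ge 1$ be the index of the last non-zero column of $\mathbf{A}_n$. For each $n$, divide the $n^{th}$ block row by $t^{\ell_n}$, and let $t \to \infty$. The off-diagonal blocks were constant, so they tend to zero. In the $n^{th}$ diagonal block, the threads after $\ell_n$ are zero and those before $\ell_n$ tend to zero. By (1), what remains is $\mathrm{diag}(\mathbf{s})\mathbf{P}^{\ell_n - 1}$, where $\mathbf{s}$ has no zero component by Definition 2. The limit is therefore block diagonal with invertible blocks, and the claim follows from the continuity of the determinant. ∎

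*Example 2:* In Example 1, let primes mark the symbols of the second code, and suppose that $\ell_1 = 2$ and $\ell_2 = 1$. Then

$$\mathbf{X}(t,t^2) = \begin{bmatrix} t\,\mathbf{s}_1(1) & \boxed{t^2\mathbf{s}_2(1)} & \mathbf{s}_1(3) & \mathbf{s}_2(3) \\ \boxed{t^2\mathbf{s}_2(2)} & t\,\mathbf{s}_1(2) & \mathbf{s}_2(4) & \mathbf{s}_1(4) \\ \mathbf{s}_1'(3) & 0 & \boxed{t\,\mathbf{s}_1'(1)} & 0 \\ 0 & \mathbf{s}_1'(4) & 0 & \boxed{t\,\mathbf{s}_1'(2)} \end{bmatrix},$$

and only the boxed entries survive. The limit has the form of antenna selection: the index picks a group of $T$ antennas, and each of them is used in one time slot. ∎

*Theorem 3:* Let $\mathbf{U}$ be a full-diversity algebraic rotation, and suppose that either

- (a) $\gamma_\ell = e^{\beta_\ell}$, where $\beta_1, \ldots, \beta_T$ are algebraic and linearly independent over $\mathbb{Q}$; or
- (b) $\gamma_\ell = \theta^\ell$, where $\theta$ is not a root of any non-zero polynomial over $\mathbb{F}$ of degree at most $TN_t$.

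Then the FFS $(\mathsf{f}_{\mathsf{d}}, \mathcal{C}_1, \ldots, \mathcal{C}_N)$ given by (2) has full-rate and full-diversity, and is FT-optimal.

*Proof:* Take $\mathbf{X}(\boldsymbol{\gamma}) \in \Delta\mathcal{S}$ and put $p(\mathbf{x}) = \det\mathbf{X}(\mathbf{x})$. By Lemma 1, neither $p(\mathbf{x})$ nor $p(t, t^2, \ldots, t^T)$ is the zero polynomial. In case (a), $p(\boldsymbol{\gamma}) \ne 0$ by Theorem 2. In case (b), $p(t, t^2, \ldots, t^T)$ has degree at most $TN_t$, so it does not vanish at $t = \theta$. Hence $r = N_t$, and Corollary 1 applies. ∎

Part (a) contains [4, Theorem 5]. For $T = 1$ its hypothesis says only that $\beta_1$ is a non-zero algebraic number, so it also contains [4, Lemma 3].

*Remark 1:* Some transcendence theory is unavoidable in part (a), because the statement itself implies a transcendence result. Take $N = 2$, $T = 1$, identity permutations, and the full-diversity rotation $\mathbf{U} = \frac{1}{\sqrt{3}}\left[\begin{smallmatrix} 1 & -\sqrt{2} \\ \sqrt{2} & 1 \end{smallmatrix}\right]$. Let $\mathbf{A}_1, \mathbf{A}_2$ be the two standard basis vectors multiplied by a non-zero difference $\delta$ of constellation points. Then $\det\mathbf{X}(\gamma_1) = \delta^2(\gamma_1^2 + 2)/3$. By Corollary 1, part (a) therefore implies that $\log(-2)$ is transcendental.

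### D. Schemes from Roots of Unity

Part (b) does not use Theorem 2, and its hypothesis is easy to meet. For a prime $q$, the number $e^{2\pi i/q}$ has degree $q - 1$ over $\mathbb{Q}$. Hence, for every number field $\mathbb{K}$,

$$\big[\mathbb{K}(e^{2\pi i/q}) : \mathbb{K}\big] \ge \frac{q-1}{[\mathbb{K} : \mathbb{Q}]}. \tag{4}$$

*Corollary 2:* For all $N, T \ge 1$ and $N_t = NT$ there are a rotation $\mathbf{U}$ and roots of unity $\gamma_1, \ldots, \gamma_T$ such that (2), with feedback $\mathsf{f}_{\mathsf{d}}$, is a full-rate full-diversity FT-optimal FFS for every constellation $\mathcal{A}$.

*Proof:* We use a Vandermonde rotation, as in [11], [12]. Let $\zeta = e^{2\pi i/N_t}$, let $\eta = e^{2\pi i/q}$ for a prime $q > 2N_t^2$, and put

$$\mathbf{U} = N_t^{-1/2}\big[\zeta^{jk}\eta^k\big]_{0 \le j,k < N_t}.$$

This is the product of the unitary Fourier matrix and a diagonal unitary matrix. For non-zero $\mathbf{a} \in \mathbb{Z}[i]^{N_t}$, each component of $\sqrt{N_t}\,\mathbf{U}\mathbf{a}$ is the value at $\eta$ of a non-zero polynomial of degree less than $N_t$ over $\mathbb{K} = \mathbb{Q}(i, \zeta)$. Since $[\mathbb{K} : \mathbb{Q}] \le 2N_t$, inequality (4) shows that $\eta$ has degree at least $N_t$ over $\mathbb{K}$. So no component vanishes, and $\mathbf{U}$ satisfies Definition 2.

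Now let $\theta = e^{2\pi i/q'}$ for a prime $q' > 1 + TN_t[\mathbb{F} : \mathbb{Q}]$. By (4), the degree of $\theta$ over $\mathbb{F}$ exceeds $TN_t$, and Theorem 3(b) applies. ∎

These constants have modulus one, so the transmit power is spread over the antennas as it is for the purely imaginary $\beta_\ell$ recommended in [4].

## IV. CONCLUSION

We have reduced the full-diversity of the Natarajan-Rajan schemes to the invertibility of a matrix with one non-zero entry in each row and column. The reduction is the same for every $N$ and $T$, and it allows roots of unity in place of transcendental constants. Two questions are left open.

- Lemma 1 gives no useful lower bound on the determinant when $|\gamma_\ell| = 1$. Which roots of unity give the best coding gain, and how do they compare with the constants simulated in [4]?
- The limit in Lemma 1 resembles antenna selection, whose feedback is cheap to compute. Can a similarly cheap rule replace $\mathsf{f}_{\mathsf{d}}$ for constants of modulus one? This is a case of a question raised in [4].

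## APPENDIX A
## PROOF OF THEOREM 1

Let $\mathbf{X} \in \Delta\mathcal{S}$ and $d = d(\mathbf{X}) = N_r\,\mathrm{rank}(\mathbf{X})$. By the singular value decomposition and the unitary invariance of $\mathbf{H}$, the variable $\|\mathbf{X}\mathbf{H}\|^2$ is distributed as $\sum_{j=1}^d \lambda_jZ_j$, where the $\lambda_j$ are positive constants and the $Z_j$ are independent exponential variables of unit mean. This sum is at most $u$ only if every term is at most $u$, and it is at most $u$ whenever every term is at most $u/d$. Since $ze^{-z} \le \mathsf{P}(Z_j \le z) \le z$, there are constants $a_{\mathbf{X}}, b_{\mathbf{X}} > 0$ with

$$\mathsf{P}\big(\|\mathbf{X}\mathbf{H}\|^2 \le u\big) \le a_{\mathbf{X}}u^d \quad \text{for } u \ge 0, \tag{5}$$

$$\mathsf{P}\big(\|\mathbf{X}\mathbf{H}\|^2 \le u\big) \ge b_{\mathbf{X}}u^d \quad \text{for } 0 \le u \le 1. \tag{6}$$

*Upper bound.* Let $\mathsf{f} = \mathsf{f}_{\mathsf{d}}$, and suppose that $\mathbf{X}'$ is sent and $\mathbf{X}'' \ne \mathbf{X}'$ is decoded. Both $\sqrt{E}\,\mathbf{X}'\mathbf{H}$ and $\sqrt{E}\,\mathbf{X}''\mathbf{H}$ lie within $\|\mathbf{W}\|$ of $\mathbf{Y}$, so $\sqrt{E}\,\|(\mathbf{X}' - \mathbf{X}'')\mathbf{H}\| \le 2\|\mathbf{W}\|$. The selected code has the largest minimum distance, so every $\Delta\mathcal{C}_n$ contains a matrix $\mathbf{X}_n$ with $\sqrt{E}\,\|\mathbf{X}_n\mathbf{H}\| \le 2\|\mathbf{W}\|$. Stacking these gives an $\mathbf{X} \in \Delta\mathcal{S}$ with

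$$\|\mathbf{X}\mathbf{H}\|^2 \le V/\rho, \qquad \text{where } V = 4N\|\mathbf{W}\|^2/N_0.$$

The variable $V$ is independent of $\mathbf{H}$, and its moments are finite and do not depend on $\rho$. Conditioning on $V$ and using (5), we get

$$\mathsf{P}_e \le \sum_{\mathbf{X} \in \Delta\mathcal{S}} a_{\mathbf{X}}\,\mathsf{E}\big(V^{d(\mathbf{X})}\big)\,\rho^{-d(\mathbf{X})}.$$

The sum is finite and every $d(\mathbf{X}) \ge rN_r$, which gives the bound for $\rho \ge 1$. For $\rho < 1$ it holds with any $c_2 \ge 1$.

*Lower bound.* Let $\mathsf{f}$ be arbitrary and $\rho \ge 1$. Choose $\mathbf{X} \in \Delta\mathcal{S}$ of rank $r$, with block rows $\mathbf{X}_n = \mathbf{X}_n' - \mathbf{X}_n''$, where $\mathbf{X}_n', \mathbf{X}_n'' \in \mathcal{C}_n$. Almost surely no $\mathbf{X}_n\mathbf{H}$ is zero. Fix such an $\mathbf{H}$ with $\|\mathbf{X}\mathbf{H}\|^2 \le 1/\rho$, and let $n = \mathsf{f}(\mathbf{H})$. The codeword $\mathbf{X}_n'$ is sent with probability $1/M$. The decoder then strictly prefers $\mathbf{X}_n''$ to it with probability

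$$Q\big(\sqrt{\rho/2}\,\|\mathbf{X}_n\mathbf{H}\|\big) \ge Q\big(1/\sqrt{2}\big),$$

where $Q$ is the Gaussian tail function. By (6), $\mathsf{P}_e \ge M^{-1}Q(1/\sqrt{2})\,b_{\mathbf{X}}\,\rho^{-rN_r}$. ∎
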